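\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\partial_m}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\R}{\mathbb R}

\title{A short proof of well-posedness for linear parabolic PDEs
on moving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the existence, uniqueness and
regularity results of Alphonse, Elliott and Stinner for four problems on
moving hypersurfaces and domains: a surface heat equation, a bulk equation,
a bulk-surface system and Laplace's equation with a dynamic boundary
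condition. Each pulls back to one abstract equation with a possibly
degenerate mass form. We solve a regularisation of this equation by the
Lax--Milgram lemma and test it twice, once for existence and once for
regularity. The argument needs no Galerkin scheme, no Dirichlet-to-Neumann
map and no identification of the solution space with a standard
Sobolev--Bochner space.
\end{abstract}

\section{Introduction}

Diffusion on a moving surface or domain leads to parabolic equations whose
function spaces change with time. Well-posedness on surfaces was proved in
\cite{DE} by a Galerkin method, in \cite{ORX} by an inf-sup argument, and in
\cite{Vie} by transformation to a fixed surface. Alphonse, Elliott and
Stinner built a general theory in \cite{AES1} and used it in \cite{AES2} to
solve four model problems. Their proof has four parts: an ``evolving space
equivalence'' between the solution space and a standard Sobolev--Bochner
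space; a generalised Lax--Milgram theorem for existence; a Galerkin scheme
for regularity; and, for the dynamic boundary problem, a study of multipliers
on $H^{1/2}$ and of harmonic extension on moving domains. See
\cite{ACDE,OR} for later developments.

The shortest alternative we know is to pull back and quote two theorems, that
of Lions on existence \cite{Lions} and a maximal regularity theorem
\cite{Lions,ADLO}. Those theorems contain the difficulty. Written out, this
route still needs a density lemma, an existence proof, a separate argument
for regularity, and the multiplier property of the Jacobian. The dynamic
boundary problem needs in addition a time-dependent Dirichlet-to-Neumann
map, as in \cite{LP}.

The purpose of this paper is to prove the results of \cite{AES2}, collected
in Theorem~\ref{thm:main}, with a single device. We leave the Jacobian inside
the mass operator $M(t)$, which we never invert, and study
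\begin{equation}\label{eq:reg}
M(t)w'+A(t)(w+\eps w')=f.
\end{equation}
As an equation for $z=w+\eps w'$, this is bounded and coercive. Testing with
$z$ gives existence for $\eps=0$, and testing with $w'$ gives regularity. The
same substitution proves the density lemma needed for uniqueness. Since
$M(t)$ may have a kernel, the dynamic boundary problem is treated directly
in $H^1(\Omega)$, like the other three. No result on evolution equations is
quoted.

The ingredients have a history, and our contribution is to combine them so
that one approximation does all the work. Equation \eqref{eq:reg} is
pseudo-parabolic in the sense of Showalter and Ting \cite{ST}. In terms of
$z$ it is the Yosida approximation of $d/dt$, used for evolution problems by
Bardos and Brezis \cite{BB}. The map $z\mapsto w$ is the time mollifier of
Landes \cite{Lan}, which is used in \cite{BDM} to bound time derivatives. The
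closest work on degenerate equations is \cite[\S III.3]{Sho}, \cite{Par} and
\cite{PTWW}, where relatives of Lemma~\ref{lem:dense} and
Theorem~\ref{thm:abs}(i) can be found. In particular, identity
\eqref{eq:comm} is a form of a commutator formula of Picard, Trostorff,
Waurick and Wehowski \cite{PTWW}. Using the trace map in place of an
embedding is an idea found in \cite{Sho,AtE}.

\paragraph{Outline}
The four problems and the main theorem are stated in \S\ref{sec:form}. The
analysis is in \S\ref{sec:abs} and the change of variables in
\S\ref{sec:spaces}. In \S\ref{sec:wp} we deduce the main theorem, and then
also the abstract theorems of \cite{AES1} on which \cite{AES2} relies.

\paragraph{Notation and conventions}
The final time $T$ is finite, and all Hilbert spaces are real and separable.
For a Hilbert space $X$ we abbreviate $L^2(0,T;X)$ and $H^1(0,T;X)$ to
$L^2(X)$ and $H^1(X)$. A prime denotes a time derivative. Constants $c,C>0$
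do not depend on $t$, $\eps$, the right-hand side or the initial value. We
use the following standard facts about a bounded $C^2$ domain $\Omega$ with
boundary $\Gamma$ (see \cite{McL}). The trace
$\tau\colon H^1(\Omega)\to H^{1/2}(\Gamma)$ is bounded, has kernel
$H^1_0(\Omega)$ and has a bounded right inverse $E$. The space
$H^{1/2}(\Gamma)$ is dense in $L^2(\Gamma)$. Finally, Friedrichs' inequality
holds:
\begin{equation}\label{eq:fried}
\|x\|_{H^1(\Omega)}^2\le
C\big(\|\nabla x\|_{L^2(\Omega)}^2+\|\tau x\|_{L^2(\Gamma)}^2\big).
\end{equation}

\section{Formulation of the problems}\label{sec:form}

\subsection{Moving sets and material derivatives}\label{sec:moving}

Let $S_0\subset\R^n$ be either a compact $C^2$ hypersurface $\Gamma_0$
without boundary or a bounded $C^2$ domain $\Omega_0$. Let
$\mathbf w\colon[0,T]\times\R^n\to\R^n$ be a $C^2$ velocity field whose flow
$\Phi_t$ exists on $\overline{S_0}$ for $0\le t\le T$, and put
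$S(t)=\Phi_t(S_0)$. In the case of a domain, $\Gamma(t)=\partial\Omega(t)$
has outer normal $\nu$. We write $\nabla_S$ and $\Delta_S$ for the gradient
and Laplacian of $S(t)$.

Set $\phi_tx=x\circ\Phi_t^{-1}$. Let $X(t)$ be one of $L^2(S(t))$,
$H^1(S(t))$, $H^1_0(\Omega(t))$ and $H^{1/2}(\Gamma(t))$. As in \cite{AES2},
$u\in L^2_X$ means that $\tilde u(t):=\phi_t^{-1}u(t)$ belongs to
$L^2(X(0))$, and $f\in L^2_{X^*}$ means that $\phi_t^*f(t)$ belongs to
$L^2(X(0)^*)$. The norms are the $L^2(0,T)$ norms of $\|u(t)\|_{X(t)}$ and
$\|f(t)\|_{X(t)^*}$.

Let $V(t)$ be one of these Sobolev spaces and $H(t)$ the corresponding $L^2$
space. A function $u\in L^2_V$ has \emph{weak material derivative}
$\dot u\in L^2_{V^*}$ if
\begin{equation}\label{eq:md}
\int_0^T\langle\dot u,\phi_t\psi\rangle
=-\int_0^T\!\!\int_{S(t)}
\big(u\,\phi_t\psi'+u\,(\phi_t\psi)\,\nabla_S\cdot\mathbf w\big)
\qquad\forall\psi\in C_c^\infty((0,T);V(0)).
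\end{equation}
Such functions form the space $W(V,V^*)$, and those with $\dot u\in L^2_H$
form $W(V,H)$. Both carry the graph norm. Products of spaces are treated
componentwise.

\subsection{The equations and the main theorem}

Let $D,\alpha,\beta>0$ be constants, and let $\mathbf b$ be a vector field
such that $\mathbf b$ and $\nabla_S\cdot\mathbf b$ are bounded and measurable
in space and time.

\paragraph{Surface equation and bulk equation}
The first two problems are
\begin{equation}\label{eq:P12}
\dot u-D\Delta_Su+u\,\nabla_S\cdot\mathbf b
+(\mathbf b-\mathbf w)\cdot\nabla_Su=f\quad\text{on }S(t),\qquad u(0)=u_0,
\end{equation}
with $H=L^2(S)$. In the first, $S=\Gamma$ and $V=H^1(\Gamma)$. In the second,
$S=\Omega$ and $V=H^1_0(\Omega)$.

\paragraph{Bulk-surface system}
With $V=H^1(\Omega)\times H^1(\Gamma)$, $H=L^2(\Omega)\times L^2(\Gamma)$ and
initial value $(u_0,v_0)$, find $(u,v)$ such that
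\begin{equation}\label{eq:P3}
\begin{aligned}
\dot u-\Delta u+u\,\nabla\cdot\mathbf w&=f&&\text{in }\Omega(t),\\
\dot v-\Delta_\Gamma v+v\,\nabla_\Gamma\cdot\mathbf w+\partial_\nu u&=g
&&\text{on }\Gamma(t),\\
\partial_\nu u&=\beta v-\alpha u&&\text{on }\Gamma(t).
\end{aligned}
\end{equation}

\paragraph{Dynamic boundary problem}
With $V=H^{1/2}(\Gamma)$ and $H=L^2(\Gamma)$, find $v\in L^2_{H^1(\Omega)}$
whose trace $u$ belongs to $W(V,V^*)$, such that
\begin{equation}\label{eq:P4}
\Delta v=0\quad\text{in }\Omega(t),\qquad
\dot u+\partial_\nu v+u=f\quad\text{on }\Gamma(t),\qquad u(0)=u_0.
\end{equation}

The weak formulations are written out in \S\ref{sec:wp}. Let $U$ denote the
unknown $u$, $F$ the source $f$ and $U_0$ the initial value. For
\eqref{eq:P3} these are the corresponding pairs.

\begin{theorem}[Main theorem]\label{thm:main}
The following hold for each of the four problems.
\begin{itemize}
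\item[(i)] For $F\in L^2_{V^*}$ and $U_0\in H(0)$ there is exactly one weak
solution $U\in W(V,V^*)$. Its pullback is continuous from $[0,T]$ to $H(0)$,
and
\[\|U\|_{W(V,V^*)}\le C\big(\|U_0\|_{H(0)}+\|F\|_{L^2_{V^*}}\big).\]
In \eqref{eq:P4}, $v$ is also unique and $\|v\|_{L^2_{H^1(\Omega)}}$ obeys
the same bound.
\item[(ii)] If $F\in L^2_H$ and $U_0\in V(0)$, then $U\in W(V,H)$ and
\[\|U\|_{W(V,H)}\le C\big(\|U_0\|_{V(0)}+\|F\|_{L^2_H}\big).\]
\end{itemize}
\end{theorem}

This contains all the well-posedness results of \cite[\S5]{AES2}. There the
surface equation is solved for $\mathbf b=\mathbf w$, and for \eqref{eq:P4}
only (i) is proved, assuming a $C^3$ flow.

\section{The abstract equation}\label{sec:abs}

\subsection{Forms and the solution space}

In this section $V$ and $H$ are fixed Hilbert spaces with norms $\|\cdot\|$
and $|\cdot|$. The map $j\colon V\to H$ is linear and bounded with dense
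range, but \emph{need not be injective}. Define $j^*\colon H\to V^*$ by
$\langle j^*h,x\rangle=(h,jx)_H$.

A \emph{form} is a family $q(t;\cdot,\cdot)$ of bilinear forms on $V$,
uniformly bounded and measurable in $t$. We usually omit $t$ and write
$q[x]=q(x,x)$. The corresponding capital letter denotes the bounded operator
$Q\colon L^2(V)\to L^2(V^*)$ given by $\langle Qu,y\rangle=q(u,y)$. We call
$q$ \emph{Lipschitz} if $q(t;x,y)=q(0;x,y)+\int_0^tq'(s;x,y)\,ds$ for some
form $q'$. For symmetric Lipschitz $q$ and $w\in H^1(V)$ we have
$Qw\in H^1(V^*)$ and
\begin{equation}\label{eq:prod}
(Qw)'=Q'w+Qw',\qquad \ddt q[w]=2q(w,w')+q'[w].
\end{equation}
Indeed, this is clear for finite sums $\sum_i\zeta_i(t)x_i$ with
$\zeta_i\in H^1(0,T)$ and $x_i\in V$, and these are dense in $H^1(V)$.

\begin{ass}\label{ass:1}
The form $m$ is symmetric and Lipschitz, $a$ is a form, and there are
$\kappa,K>0$ such that, for almost every $t$ and all $x\in V$,
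\[
K^{-1}|jx|^2\le m[x]\le K|jx|^2,\qquad
m'[x]\le\kappa\|x\|^2+Km[x],\qquad
a[x]\ge\kappa\|x\|^2-Km[x].
\]
\end{ass}

By continuity, the bounds on $m$ hold for every $t$. Define
\[
W=\{u\in L^2(V): Mu\in H^1(V^*)\},\qquad \dm u=(Mu)'-M'u,
\]
with $\|u\|_W^2=\|u\|^2_{L^2(V)}+\|\dm u\|^2_{L^2(V^*)}$. This is a Hilbert
space, because weak differentiation is a closed operator. By \eqref{eq:prod},
$H^1(V)\subset W$ and $\dm w=Mw'$ for $w\in H^1(V)$.

For a Hilbert space $X$, $g\in L^2(X)$ and $\eps>0$, let
\[
R_\eps g(t)=\frac1\eps\int_0^te^{-(t-s)/\eps}g(s)\,ds.
\]
This is the unique $y\in H^1(X)$ with $y+\eps y'=g$ and $y(0)=0$. As $R_\eps$
is convolution with an approximate identity, it is a contraction on $L^2(X)$,
and $R_\eps g\to g$ in $L^2(X)$ as $\eps\to0$.

\begin{lemma}\label{lem:dense}
The space $H^1(V)$ is dense in $W$, and $u\mapsto ju$ is bounded from $W$ to
$C([0,T];H)$.
\end{lemma}

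\begin{proof}
Let $u\in W$ with $(Mu)(0)=0$, and put $w=R_\eps u$. Then
$y:=Mw'=(Mu-Mw)/\eps$ lies in $H^1(V^*)$ and vanishes at $0$. By
\eqref{eq:prod}, $\eps y'=(Mu)'-M'w-y$. Hence
\begin{equation}\label{eq:comm}
\dm w=y=R_\eps\big(\dm u+M'(u-w)\big).
\end{equation}
As $\eps\to0$ we have $w\to u$ in $L^2(V)$, and so $\dm w\to\dm u$ in
$L^2(V^*)$. Reversing time treats the case $(Mu)(T)=0$. Density follows on
writing $u=(t/T)u+(1-t/T)u$.

For $w\in H^1(V)$ we have $\ddt m[w]=2\langle\dm w,w\rangle+m'[w]$. Thus both
$m[w]$ and its derivative have $L^1(0,T)$ norm at most $C\|w\|_W^2$. This
gives $\max_t|jw(t)|\le C\|w\|_W$, and the second claim follows by density.
\end{proof}

\subsection{The energy inequality}

\begin{lemma}\label{lem:energy}
Let $0\le\eps\le1/(2K)$ and $w\in H^1(V)$. Put $z=w+\eps w'$, $f=\dm w+Az$
and $\rho(t)=e^{-5Kt}$. Then
\begin{gather}
\kappa\int_0^T\rho\|z\|^2\le
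K|jw(0)|^2+\kappa\eps\|w(0)\|^2+2\int_0^T\rho\langle f,z\rangle,
\label{eq:coer}\\
\|z\|_{L^2(V)}+\|w\|_W\le
C\big(|jw(0)|+\sqrt\eps\,\|w(0)\|+\|f\|_{L^2(V^*)}\big).\label{eq:est}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, Assumption~\ref{ass:1} and
$m[z]\le2m[w]+2\eps^2m[w']$, we have almost everywhere
\begin{align}
2m(w',z)&\ge\ddt m[w]-\kappa\|w\|^2-Km[w]+2\eps m[w'],\notag\\
2a[z]&\ge2\kappa\|z\|^2-4Km[w]-4K\eps^2m[w'],\notag\\
\|z\|^2&\ge\|w\|^2+\eps\ddt\|w\|^2.\label{eq:zw}
\end{align}
Add the first two lines and $\kappa$ times the third. With
$e=m[w]+\kappa\eps\|w\|^2\ge0$, and since $2K\eps\le1$, the result is
\[
2\langle f,z\rangle\ge\kappa\|z\|^2+e'-5Ke.
\]
Multiplying by $\rho$ and integrating gives \eqref{eq:coer}. Young's
inequality then gives the bound on $z$ in \eqref{eq:est}. The bound on $w$
follows from the integral of \eqref{eq:zw} and from $\dm w=f-Az$.
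\end{proof}

\subsection{Existence, uniqueness and regularity}

The next assumption is used only for regularity.

\begin{ass}\label{ass:2}
There are forms with $a=a_s+a_n$, $a_s[x]\ge0$,
$|a_n(x,y)|\le C\|x\|\,|jy|$ and
\begin{equation}\label{eq:as}
-\int_0^Ta_s(w,w')\le C\big(\|w(0)\|^2+\|w\|_{L^2(V)}^2\big)
\qquad\forall w\in H^1(V).
\end{equation}
\end{ass}

Integrating \eqref{eq:prod} shows that \eqref{eq:as} holds whenever $a_s$ is
symmetric, nonnegative and Lipschitz.

\begin{theorem}\label{thm:abs}
Suppose that Assumption~\ref{ass:1} holds.
\begin{itemize}
\item[(i)] For $f\in L^2(V^*)$ and $u_0\in H$ there is exactly one $u\in W$
with
\begin{equation}\label{eq:abs}
\dm u+Au=f,\qquad (ju)(0)=u_0,
\end{equation}
and it satisfies $\|u\|_W\le C(|u_0|+\|f\|_{L^2(V^*)})$.
\item[(ii)] Suppose also that Assumption~\ref{ass:2} holds, and that $f=j^*h$
and $u_0=jx$ with $h\in L^2(H)$ and $x\in V$. Then $\dm u=j^*g$ for some
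$g\in L^2(H)$ with $\|g\|_{L^2(H)}\le C(\|x\|+\|h\|_{L^2(H)})$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Uniqueness and the estimate.} By Lemma~\ref{lem:dense}, inequality
\eqref{eq:est} with $\eps=0$ extends from $H^1(V)$ to $W$. This is the
estimate in (i), and it implies uniqueness.

\emph{The regularised problem.} Let $x\in V$ and $0<\eps\le1/(2K)$. The
bilinear form
\[
B(\zeta,\eta)=\int_0^T\rho\,
\big\langle M(R_\eps\zeta)'+A\zeta,\eta\big\rangle
\]
is bounded on $L^2(V)$, since $(R_\eps\zeta)'=(\zeta-R_\eps\zeta)/\eps$. It
is coercive by \eqref{eq:coer} applied to $w=R_\eps\zeta$. The Lax--Milgram
lemma therefore gives $\zeta\in L^2(V)$ with $M(R_\eps\zeta)'+A\zeta=f-Ax$.
Then $w=x+R_\eps\zeta\in H^1(V)$ solves
\begin{equation}\label{eq:approx}
\dm w+Az=f,\qquad z=w+\eps w',\qquad w(0)=x.
\end{equation}

\emph{Existence.} Choose $x_k\in V$ with $jx_k\to u_0$, and then
$\eps_k\to0$ with $\eps_k\|x_k\|^2$ bounded. Let $w_k,z_k$ solve
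\eqref{eq:approx} for $x_k$ and $\eps_k$. By \eqref{eq:est}, a subsequence of
$w_k$ converges weakly in $W$ to some $u$. The difference
$z_k-w_k=\eps_kw_k'$ is bounded in $L^2(V)$ and tends to zero as a $V$-valued
distribution. Hence $z_k\rightharpoonup u$ in $L^2(V)$, and $\dm u+Au=f$. By
Lemma~\ref{lem:dense}, $(ju)(0)=\lim jx_k=u_0$.

\emph{Regularity.} Now take $x_k=x$ for all $k$, and put
$N=\|x\|+\|h\|_{L^2(H)}$. Testing \eqref{eq:approx} with $w_k'$ gives
\[
m[w_k']+\eps_ka_s[w_k']=(h,jw_k')_H-a_n(z_k,w_k')-a_s(w_k,w_k').
\]
Integrate, discard the second term on the left, and use \eqref{eq:as} and
\eqref{eq:est}:
\[
K^{-1}\|jw_k'\|^2_{L^2(H)}\le CN\|jw_k'\|_{L^2(H)}+CN^2.
\]
So $\|jw_k'\|_{L^2(H)}\le CN$. Since $|m(w_k',\eta)|\le K|jw_k'|\,|j\eta|$,
we obtain in the limit
\[
\Big|\int_0^T\langle\dm u,\eta\rangle\Big|\le CN\|j\eta\|_{L^2(H)}
\qquad\forall\eta\in L^2(V).
\]
The Riesz representation theorem in $L^2(H)$ now provides $g$.
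\end{proof}

\section{Function spaces on moving hypersurfaces}\label{sec:spaces}

Let $G_t=(d\Phi_t)^{\mathsf T}d\Phi_t$, acting on the tangent spaces of
$S_0$, and let $J_t=(\det G_t)^{1/2}$. The flow of a $C^2$ field is $C^2$,
has invertible differential, and is uniformly bi-Lipschitz on the compact set
$\overline{S_0}$. Hence $G_t$, $G_t^{-1}$ and $\partial_tG_t$ are uniformly
bounded. A change of variables gives
\begin{align*}
m_S(t;x,y)&:=\int_{S(t)}\phi_tx\,\phi_ty=\int_{S_0}xy\,J_t,\\
d_S(t;x,y)&:=\int_{S(t)}\nabla_S\phi_tx\cdot\nabla_S\phi_ty
=\int_{S_0}G_t^{-1}\nabla_Sx\cdot\nabla_Sy\,J_t.
\end{align*}
These forms are therefore symmetric and Lipschitz, and $m_S[x]$ and $d_S[x]$
are uniformly comparable to their values at $t=0$. From
$\partial_td\Phi_t=(\nabla\mathbf w\circ\Phi_t)\,d\Phi_t$ and Jacobi's
formula we get $\partial_tJ_t=J_t\,(\nabla_S\cdot\mathbf w)\circ\Phi_t$. Thus
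\begin{equation}\label{eq:mprime}
m_S'(t;x,y)=\int_{S(t)}\phi_tx\,\phi_ty\,\nabla_S\cdot\mathbf w,
\qquad |m_S'[x]|\le Cm_S[x].
\end{equation}

It follows that $\phi_t$ and its inverse are uniformly bounded on $L^2$,
$H^1$ and $H^1_0$. The same holds on $H^{1/2}(\Gamma)$: substituting $\Phi_t$
in the seminorm $\iint|u(p)-u(q)|^2|p-q|^{-n}$ multiplies the integrand by a
factor bounded above and below. In each case $\|\phi_tx\|$ is continuous in
$t$ by dominated convergence. Pullback commutes with the trace, since it does
so for functions in $C^1(\overline{\Omega_0})$, which are dense.

\begin{lemma}\label{lem:dict}
Let $V(t)\subset H(t)$ be as in \S\ref{sec:moving}, let $j$ be the inclusion
$V(0)\subset H(0)$, and let $m=m_S$. Then $u\in W(V,V^*)$ if and only if
$\tilde u\in W$, and in that case $\phi_t^*\dot u=\dm\tilde u$. Moreover,
$f\in L^2_{V^*}$ lies in $L^2_H$ if and only if $\phi_t^*f=j^*h$ with
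$h\in L^2(H(0))$. The corresponding norms are equivalent.
\end{lemma}

\begin{proof}
By \eqref{eq:mprime}, definition \eqref{eq:md} reads
\[
\int_0^T\langle\phi_t^*\dot u+M'\tilde u,\psi\rangle
=-\int_0^T\langle M\tilde u,\psi'\rangle,
\]
which says that $(M\tilde u)'=\phi_t^*\dot u+M'\tilde u$. For the second
claim, $f$ and $h$ correspond through $h=J_t\tilde f$.
\end{proof}

We do not need the evolving space equivalence of \cite{AES2}, but it is now
an easy consequence.

\begin{corollary}
In the setting of Lemma~\ref{lem:dict}, pullback is an isomorphism from
$W(V,V^*)$ onto $\mathcal W:=L^2(V(0))\cap H^1(V(0)^*)$.
\end{corollary}

\begin{proof}
The functions $J_t^{\pm1}$ are bounded and Lipschitz on $S_0$, uniformly in
$t$, so they are uniformly bounded multipliers on $V(0)$. For
$H^{1/2}(\Gamma_0)$, extend them to bounded Lipschitz functions on $\R^n$ and
write $J_t^{\pm1}y=\tau(J_t^{\pm1}Ey)$. Since $\dm w=J_tw'$, the norms of $W$
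and $\mathcal W$ are equivalent on $H^1(V(0))$. This subspace is dense in
both, by Lemma~\ref{lem:dense} for $m$ and for the constant form $m(0)$. Both
spaces are complete and embed continuously in $L^2(V(0))$, so they coincide.
\end{proof}

\section{Weak formulations and well-posedness}\label{sec:wp}

In each of the four problems we shall have $m[x]\simeq|jx|^2$,
$|m'[x]|\le Cm[x]$ and $a=a_s+a_n$, where $m$ and $a_s$ are symmetric,
nonnegative and Lipschitz, and
\begin{equation}\label{eq:check}
a_s[x]+m[x]\ge c\|x\|^2,\qquad |a_n(x,y)|\le C\|x\|\,|jy|.
\end{equation}
Assumption~\ref{ass:1} then follows from Young's inequality, and
Assumption~\ref{ass:2} from \eqref{eq:prod}. To prove Theorem~\ref{thm:main}
it therefore suffices to identify each weak formulation with \eqref{eq:abs}.
Weak formulations are required to hold for almost every $t$.

\subsection{The surface and bulk equations \eqref{eq:P12}}

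The weak formulation is
\[
\langle\dot u,\eta\rangle+D\int_{S(t)}\nabla_Su\cdot\nabla_S\eta
+\int_{S(t)}\big(u\,\nabla_S\cdot\mathbf b
+(\mathbf b-\mathbf w)\cdot\nabla_Su\big)\eta=\langle f,\eta\rangle
\qquad\forall\eta\in V(t).
\]
Let $j$ be the inclusion $V(0)\subset H(0)$, let $m=m_S$ and $a_s=D\,d_S$,
and let $a_n$ be the pullback of the last integral. Then \eqref{eq:check}
holds by \S\ref{sec:spaces} and the bounds on $\mathbf b$. By
Lemma~\ref{lem:dict}, the weak formulation is \eqref{eq:abs} for $\tilde u$
with source $\phi_t^*f$. Theorem~\ref{thm:abs} gives (i) and (ii).

\subsection{The bulk-surface system \eqref{eq:P3}}

Test the bulk equation with $\alpha\omega$ and the surface equation with
$\beta\gamma$, add, and insert the boundary condition. This gives the weak
formulation: for all $(\omega,\gamma)\in V(t)$,
\begin{multline*}
\alpha\langle\dot u,\omega\rangle+\beta\langle\dot v,\gamma\rangle
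+\alpha\int_{\Omega(t)}\big(\nabla u\cdot\nabla\omega
+u\omega\,\nabla\cdot\mathbf w\big)
+\beta\int_{\Gamma(t)}\big(\nabla_\Gamma v\cdot\nabla_\Gamma\gamma
+v\gamma\,\nabla_\Gamma\cdot\mathbf w\big)\\
+\int_{\Gamma(t)}(\beta v-\alpha u)(\beta\gamma-\alpha\omega)
=\alpha\langle f,\omega\rangle+\beta\langle g,\gamma\rangle.
\end{multline*}
Let $j$ be the inclusion $V(0)\subset H(0)$. For $x=(x_1,x_2)$ in $V(0)$,
define symmetric forms by
\[
m[x]=\alpha m_\Omega[x_1]+\beta m_\Gamma[x_2],\qquad
a_s[x]=\alpha d_\Omega[x_1]+\beta d_\Gamma[x_2]
+m_\Gamma[\beta x_2-\alpha\tau x_1],
\]
and put $a_n=m'$. The last term of $a_s$ is nonnegative, and it is bounded
and Lipschitz by the trace theorem on the fixed domain $\Omega_0$. So
\eqref{eq:check} holds. Applying Lemma~\ref{lem:dict} to each component shows
that $W$ is the pullback of $W(V,V^*)$ and that
$\dm(\tilde u,\tilde v)=\phi_t^*(\alpha\dot u,\beta\dot v)$. The weak
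formulation is thus \eqref{eq:abs} with source $\phi_t^*(\alpha f,\beta g)$,
and Theorem~\ref{thm:abs} gives (i) and (ii).

\subsection{The dynamic boundary problem \eqref{eq:P4}}

For harmonic $v\in H^1(\Omega(t))$, the normal derivative
$\partial_\nu v\in H^{-1/2}(\Gamma(t))$ is defined by
$\langle\partial_\nu v,\eta|_{\Gamma(t)}\rangle
=\int_{\Omega(t)}\nabla v\cdot\nabla\eta$. As in \cite{AES2}, a weak solution
has $v(t)$ harmonic and satisfies the boundary equation in
$H^{-1/2}(\Gamma(t))$. These two conditions together are equivalent to
\begin{equation}\label{eq:weak4}
\langle\dot u+u-f,\eta|_{\Gamma(t)}\rangle
+\int_{\Omega(t)}\nabla v\cdot\nabla\eta=0
\qquad\forall\eta\in H^1(\Omega(t)).
\end{equation}
Indeed, they clearly imply \eqref{eq:weak4}. Conversely, taking
$\eta\in H^1_0(\Omega(t))$ shows that $v(t)$ is harmonic, and then
\eqref{eq:weak4} is the boundary equation.

We apply \S\ref{sec:abs} with the spaces $H^1(\Omega_0)$ and $L^2(\Gamma_0)$,
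taking $j$ to be the trace and
\[
m(x,y)=m_\Gamma(\tau x,\tau y),\qquad a=a_s=d_\Omega+m,\qquad a_n=0.
\]
Here \eqref{eq:check} follows from \eqref{eq:fried} on $\Omega_0$.

Let $M_\Gamma$ be the operator of $m_\Gamma$ on $H^{1/2}(\Gamma_0)$. For
$v\in L^2_{H^1(\Omega)}$ with trace $u$, we have
$M\tilde v=\tau^*M_\Gamma\tilde u$ and $M'\tilde v=\tau^*M_\Gamma'\tilde u$.
The operator $\tau^*$ does not depend on time and has the bounded left
inverse $E^*$. By Lemma~\ref{lem:dict}, it follows that $\tilde v\in W$ if
and only if $u\in W(H^{1/2},H^{-1/2})$, and then
\[
\dm\tilde v=\tau^*\phi_t^*\dot u,\qquad \phi_t^*\dot u=E^*\dm\tilde v.
\]
So \eqref{eq:weak4} with $u(0)=u_0$ is exactly \eqref{eq:abs} for $\tilde v$
with source $\tau^*\phi_t^*f$. Theorem~\ref{thm:abs}(i) gives part (i),
including the claims about $v$. For part (ii), apply
Theorem~\ref{thm:abs}(ii) with $x=Eu_0$ and $h=J_t\tilde f$. It gives
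$\langle\phi_t^*\dot u,y\rangle=(g,jEy)=\int_{\Gamma_0}gy$, that is,
$\dot u=\phi_t(g/J_t)\in L^2_H$, with the required bound.

This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Equations on evolving Hilbert spaces}

We finish by deriving the two general theorems quoted in \cite{AES2} from
\cite[Theorems 3.6 and 3.13]{AES1}. They were not used above.

Let $V(t)\subset H(t)$ be continuously and densely embedded Hilbert spaces.
Let $\phi_t$ be isomorphisms $H(0)\to H(t)$ restricting to isomorphisms
$V(0)\to V(t)$, all uniformly bounded together with their inverses, with
$\phi_0=I$ and $\|\phi_tx\|_{V(t)}$ continuous in $t$. Suppose that
$m_0(t;x,y)=(\phi_tx,\phi_ty)_{H(t)}$ is differentiable in $t$, with
$|m_0'(x,y)|\le C|x|\,|y|$. Let $\Lambda(t)$ be the operator of the
pushforward of $m_0'$. The spaces $L^2_X$ and $W(V,V^*)$ are defined as
before, the weak material derivative being given by
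$\phi_t^*\dot u=\partial_{m_0}\tilde u$. The problem is
\begin{equation}\label{eq:P}
L\dot u+\mathcal Au+\Lambda u=f,\qquad u(0)=u_0.
\end{equation}
The following conditions are among the hypotheses of \cite{AES1}.
\begin{itemize}
\item[(L)] $L(t)$ is symmetric, uniformly bounded and uniformly positive on
$H(t)$, preserves $V(t)$, and acts on $V(t)^*$ by duality. The operator $L$
preserves $L^2_V$, $L^2_H$ and $L^2_{V^*}$, and
$\|Lg\|_{L^2_{V^*}}\simeq\|g\|_{L^2_{V^*}}$. For $u\in L^2_V$, we have
$u\in W(V,V^*)$ if and only if $Lu\in W(V,V^*)$. In that case $Lu$ has
material derivative $L\dot u+\dot Lu$, where $\dot L\colon L^2_V\to L^2_{V^*}$
acts pointwise in time and $\|\dot L(t)y\|_{V(t)^*}\le C\|y\|_{H(t)}$.
\item[(A)] The pullback of $\mathcal A(t)\colon V(t)\to V(t)^*$ is a form
$a_0$ with $a_0[x]\ge c\|x\|^2-C|x|^2$.
\item[(R)] There are forms with $a_0=a_s+a_n$, $a_s[x]\ge0$ and
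$|a_n(x,y)|\le C\|x\|\,|y|$. For some basis $(\chi_i)$ of $V(0)$ and all
finite sums $w=\sum_i\zeta_i(t)\chi_i$ with $\zeta_i\in H^1(0,T)$, the
function $a_s[w]$ is absolutely continuous and
$|\ddt a_s[w]-2a_s(w,w')|\le C\|w\|^2$.
\end{itemize}

\begin{theorem}
Under (L) and (A), statement (i) of Theorem~\ref{thm:main} holds for
\eqref{eq:P}. If (R) holds as well, then so does statement (ii).
\end{theorem}

\begin{proof}
Let $j$ be the inclusion and $m(t;x,y)=(L(t)\phi_tx,\phi_ty)_{H(t)}$. For
$u\in L^2_V$ we have $M\tilde u=M_0\phi_t^{-1}Lu$. By (L), therefore,
$M\tilde u\in H^1(V(0)^*)$ if and only if $u\in W(V,V^*)$, and then
\[
(M\tilde u)'=\phi_t^*\big(L\dot u+\dot Lu+\Lambda Lu\big).
\]
Take $\tilde u$ constant, so that $\dot u=0$. By separability, $m$ is
Lipschitz after a change on a null set of times, and
$M'=\phi_t^*(\dot L+\Lambda L)\phi_t$. Consequently $|m'[x]|\le C|x|\,\|x\|$
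and, for every $u\in W(V,V^*)$, $\dm\tilde u=\phi_t^*L\dot u$. So
\eqref{eq:P} is \eqref{eq:abs} with $a=a_0+m_0'$, and
Assumption~\ref{ass:1} holds by Young's inequality.
Theorem~\ref{thm:abs}(i) and the equivalence of norms in (L) give (i).

Under (R), integration gives \eqref{eq:as} for the finite sums $w$, and hence
on $H^1(V(0))$ by density. Absorbing $m_0'$ into $a_n$ gives
Assumption~\ref{ass:2}. Theorem~\ref{thm:abs}(ii) then bounds $L\dot u$ in
$L^2_H$. As $L$ is boundedly invertible on $L^2_H$ and injective on
$L^2_{V^*}$, (ii) follows.
\end{proof}

\end{document}
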